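\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\fnorm}[1]{\left\| #1 \right\|_{F}}
\newcommand{\prob}[1]{\Pr\left[ #1 \right]}
\newcommand{\expec}[1]{\mathbf{E}\left[ #1 \right]}

\begin{document}

\title{Smoothed Analysis of Interior-Point Termination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Spielman and Teng's theorem that an interior-point
algorithm solves linear programs exactly with smoothed complexity
$O(m^{3}\log(m/\sigma))$.
Rounding a nearly optimal point can fail only if some constraint has both a
small slack and a small multiplier.
One orthogonality relation confines this event to a short interval on every
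line in a certain fixed direction, so the event is unlikely.
Our bound on termination uses no condition number and no change of variables,
and it holds even if the constraint matrix is not perturbed.
Restricting to lines also gives a brief proof of the condition number estimate
needed for the other phases of the algorithm.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the two main theorems of Spielman and
Teng~\cite{ST} by an elementary argument.
One bounds the accuracy at which an approximate solution of a perturbed linear
program can be rounded to the optimum (Theorem~\ref{thm:delta}).
The other bounds the resulting running time (Theorem~\ref{thm:main}).
We first describe the idea (Section~\ref{sec:idea}) and its antecedents
(Section~\ref{sec:prior}).
We then fix notation (Section~\ref{sec:notation}), state the theorems
(Sections~\ref{sec:ipm} and~\ref{sec:termination}), and reduce them to three
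lemmas (Section~\ref{sec:analysis}).
One of these is geometric (Section~\ref{sec:geometric}) and two are
probabilistic (Section~\ref{sec:probabilistic}).
Section~\ref{sec:connection} compares the argument with the original one.

\subsection{Intuitive Description of the Proof}\label{sec:idea}

Given feasible primal and dual points, every constraint has a slack and a
multiplier, and their products sum to the duality gap.
If the gap is at most $\epsilon^{2}$, then at most one number in each pair
exceeds $\epsilon$.
If exactly one always does, the threshold $\epsilon$ separates the constraints
that are tight at the optimum from the others, and rounding succeeds.

It remains to exclude a constraint for which both numbers are small.
For each constraint there is a direction in which to move the right-hand side
and the objective that pushes its slack up and its multiplier down.
We show that the two cannot both be small again after a move much longer than
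$\epsilon$.
The direction does not depend on the optimal basis.
So, all we need to know about Gaussians is that they rarely land in a given
short interval.

\subsection{Earlier Work}\label{sec:prior}

The only proof of Theorem~\ref{thm:delta} that we know of is the one
in~\cite{ST}.
It relies on the smoothed analysis of Renegar's condition number by Dunagan,
Spielman and Teng~\cite{DST}.
Anagnostides and Sandholm~\cite{AS} have adapted the method of~\cite{ST} to
zero-sum games.
For the simplex method, Bach and Huiberts~\cite{BH} and Bach, Black, Huiberts
and Kafer~\cite{BBHK} prove lower bounds on slacks and on multipliers by
separate arguments; the latter paper also leaves the matrix unperturbed.

Our plan of assigning one bad event to each index, and confining it to a short
interval after the rest of the randomness is fixed, comes from the isolation
lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV}.
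Klivans and Spielman~\cite{KS} extended that lemma to linear forms with bounded
integer coefficients, and Beier and V\"ocking~\cite{BV} brought it to smoothed
analysis.
Loff and Skomra~\cite{LS} use a similar threshold argument for mean-payoff
games, and Friedlander~\cite{Fri} gives recent stability bounds over $0/1$
polytopes.

Our substitute for integrality is the orthogonality of primal and dual
displacements.
This is a standard tool in the study of interior-point methods, as is the idea
of finding the tight constraints by comparing slacks with
multipliers~\cite{Ye,MY}.
The direction in which we move the data is suggested by Minty's parametrization
of monotone sets~\cite{Minty}.
Our treatment of the condition number uses a minimax quantity of the kind found
in~\cite{CC,DST}, along with the classical fact that adding a constant to all
payoffs of a game adds that constant to its value.

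\section{Notation and Slack Vectors}\label{sec:notation}

Vectors are columns, and $e_{k}$ is the $k$th coordinate vector.
We write $\norm{\cdot}$ for the Euclidean and operator norms and
$\fnorm{\cdot}$ for the Frobenius norm.
Logarithms are natural, and $\log^{+}u=\max(0,\log u)$.
We read $O(\log(m/\sigma))$ as $O(1+\log(m/\sigma))$, which matters only when
$m=1$.
A \emph{Gaussian perturbation of variance $\sigma^{2}$} adds an independent
$\mathcal{N}(0,\sigma^{2})$ variable to each entry of a vector or matrix.
The events we consider are semialgebraic, and hence measurable.

Let $A$ be an $m$-by-$n$ matrix with $m\geq n$.
The program $(A,b,c)$ and its dual are
\[
 \max\{c^{T}x : Ax\leq b,\ x\geq 0\}
 \qquad\text{and}\qquad
 \min\{b^{T}y : A^{T}y\geq c,\ y\geq 0\}.
\]
The \emph{gap} of a feasible $x$ is the optimal value minus $c^{T}x$.
We record the slacks in the two programs as vectors in $\R^{n+m}$:
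\[
 s(x)=(x,\ b-Ax)\qquad\text{and}\qquad z(y)=(A^{T}y-c,\ y).
\]
A point is feasible when its slack vector is non-negative, and
\begin{equation}\label{eqn:gap}
 s(x)^{T}z(y)=b^{T}y-c^{T}x .
\end{equation}
Set $P=[A,I]$ and $D=[-I,A^{T}]$.
The vectors $s(x)$ are the solutions of $Ps=b$, and the vectors $z(y)$ are the
solutions of $Dz=c$.
So, taking $b=0$ and $c=0$ in~\eqref{eqn:gap} gives
\begin{equation}\label{eqn:orth}
 \ker P\ \perp\ \ker D .
\end{equation}

\section{Complexity of Renegar's Algorithm}\label{sec:ipm}

Let $\kappa_{P}$ be the Frobenius distance from $(A,b)$ to the set of data for
which the primal constraints have the opposite feasibility status.
Define $\kappa_{D}$ in the same way from $(A,c)$ and the dual constraints.
Renegar's condition number is
\[
 C=\max\left(\fnorm{A,b}/\kappa_{P},\ \fnorm{A,c}/\kappa_{D}\right).
\]
With $\kappa=\min(\kappa_{P},\kappa_{D})$ and $F=\fnorm{A,b,c}$, we have
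$C\leq F/\kappa$.

Beyond textbook linear programming, the only result we quote is the following
deterministic guarantee for the algorithm being analyzed.
It is also the starting point of~\cite{ST}, and it plays no part in the proof of
Theorem~\ref{thm:delta}.

\begin{theorem}[Renegar~\cite{Ren1,Ren2}]\label{thm:renegar}
Suppose $C<\infty$.
Within $O(m^{3}\log(2mC))$ arithmetic operations, Renegar's algorithm determines
whether the program is feasible and bounded.
If it is, the algorithm goes on to generate feasible iterates at an amortized
cost of $O(m^{5/2})$ operations each.
For every $0<\eta\leq 1$, all but the first $O(\sqrt{m}\log(2mC/\eta))$ iterates
have gap at most $\eta(1+F)$.
\end{theorem}

This is the form recorded in~\cite[Section~3]{ST} and~\cite[Section~1.2]{DST},
with iterations implemented as by Gonzaga~\cite{Gon}.
The factor $1+F$ covers both the absolute accuracy used in the first reference
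and the relative accuracy used in the second.

To obtain an exact solution, the algorithm tries the termination procedure of
Section~\ref{sec:termination} once every $\lceil\sqrt{n}\rceil$ iterations.
Let $T(A,b,c)$ be the total number of arithmetic operations it performs.

\begin{theorem}[Smoothed complexity]\label{thm:main}
Suppose $\|\hat{A},\hat{b},\hat{c}\|_{F}\leq 1$ and $0<\sigma\leq 1$.
If $(A,b,c)$ is a Gaussian perturbation of $(\hat{A},\hat{b},\hat{c})$ of
variance $\sigma^{2}$, then
\[
 \expec{T(A,b,c)}=O(m^{3}\log(m/\sigma)).
\]
\end{theorem}

Spielman and Teng state this for $\sigma<1/\sqrt{mn}$.

\section{The Termination Procedure}\label{sec:termination}

Given a feasible $x$, the procedure takes the set $N'$ of indices of the $n$
smallest entries of $s(x)$, and solves for the point $x'$ whose slacks vanish on
$N'$.
To check this guess, it solves $Dz=c$ for a vector $z$ supported on $N'$.
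The two systems have the matrix $D_{:,N'}$, up to transposition, and the guess
is rejected if this $n$-by-$n$ matrix is singular.
The guess is accepted if $s(x')\geq 0$ and $z\geq 0$, in which case $x'$ is
optimal by~\eqref{eqn:gap}.
An attempt costs $O(mn+n^{3})$ operations.

Call a feasible and bounded program \emph{nondegenerate} if its optimal
solutions $x^{*}$ and $y^{*}$ are unique, and there is a set $N$ of $n$ indices
such that $s(x^{*})$ vanishes exactly on $N$ and $z(y^{*})$ vanishes exactly off
$N$.
In this case $x^{*}$ is a vertex, and so the guess $N'=N$ is accepted.

\begin{definition}[$\delta(A,b,c)$]
For a nondegenerate program, $\delta$ is the supremum of the $d$ such that every
feasible $x$ with gap less than $d$ satisfies
\[
 s_{k}(x)<s_{l}(x)\quad\text{for all $k\in N$ and $l\notin N$.}
\]
We put $\delta=\infty$ if the program is infeasible or unbounded, and $\delta=0$
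in all remaining cases.
\end{definition}

This is the quantity studied in~\cite{ST}, in whose notation $N$ consists of the
indices $i\notin U$ and the indices $n+j$ with $j\in V$.
We count ties and degenerate programs as failures, which can only decrease
$\delta$.

\begin{theorem}[Accuracy needed for termination]\label{thm:delta}
Let $(b,c)$ be a Gaussian perturbation of variance $\sigma^{2}>0$ of an
arbitrary vector.
\begin{itemize}
\item[(a)] For every fixed $A$ and every $\epsilon>0$,
\[
 \prob{\delta(A,b,c)<\epsilon^{2}}\leq\frac{(m+n)(1+\norm{A})\,\epsilon}{\sigma}.
\]
\item[(b)] If $\sigma\leq 1$ and $A$ is an independent Gaussian perturbation of
variance $\sigma^{2}$ of a matrix $\hat{A}$ with $\|\hat{A}\|\leq 1$, then
\[
 \expec{\max\left(1,\log\frac{1}{\delta(A,b,c)}\right)}
 \leq 3+2\log\frac{6m^{2}}{\sigma}.
\]
\end{itemize}
\end{theorem}

Part (b) is the main technical theorem of~\cite{ST}, with explicit constants and
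with no assumption on the centers of $b$ and $c$.

\section{Smoothed Analysis of $\delta$ and $T$}\label{sec:analysis}

The analysis has one bad event for each constraint.

\begin{definition}[Ambiguous index]
Let $\epsilon>0$.
An index $k\in\{1,\ldots,n+m\}$ is \emph{$\epsilon$-ambiguous} for $(A,b,c)$ if
there are feasible primal and dual points whose slack vectors $s$ and $z$
satisfy
\[
 s^{T}z\leq\epsilon^{2},\qquad s_{k}\leq\epsilon,
 \qquad\text{and}\qquad z_{k}\leq\epsilon .
\]
\end{definition}

Theorem~\ref{thm:delta} follows from the next two lemmas, which are proved in
Sections~\ref{sec:geometric} and~\ref{sec:probabilistic}.

\begin{lemma}[Rounding without ambiguity]\label{lem:round}
If no index is $\epsilon$-ambiguous, then $\delta\geq\epsilon^{2}$.
\end{lemma}

\begin{lemma}[Probability of ambiguity]\label{lem:ambiguous}
In the setting of Theorem~\ref{thm:delta}(a), each index is $\epsilon$-ambiguous
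with probability at most $(1+\norm{A})\epsilon/\sigma$.
\end{lemma}

To pass from tails to logarithms, note that if $X\geq 0$, $K\geq 1$ and
$\prob{X<\epsilon}\leq K\epsilon$ for all $\epsilon>0$, then
\begin{equation}\label{eqn:log}
 \expec{\log^{+}(1/X)}
 =\int_{0}^{\infty}\prob{X<e^{-t}}dt
 \leq\int_{0}^{\infty}\min(1,Ke^{-t})\,dt
 =1+\log K .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Part (a) follows from the two lemmas by a union bound over the $n+m$ indices.
For part (b), we have
\[
 \expec{\norm{A}}\leq 1+\expec{\|A-\hat{A}\|_{F}}
 \leq 1+\sigma\sqrt{mn}\leq 1+m .
\]
Averaging (a) over $A$ gives
$\Pr[\sqrt{\delta}<\epsilon]\leq 6m^{2}\epsilon/\sigma$.
Now apply~\eqref{eqn:log} to $X=\sqrt{\delta}$, and use
$\max(1,\log(1/\delta))\leq 1+2\log^{+}(1/X)$.
\end{proof}

The running time also depends on $C$.
In place of the theorem of~\cite{DST}, we use the following lemma, which is
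proved in Section~\ref{sec:probabilistic}.

\begin{lemma}[Probability of small $\kappa$]\label{lem:kappa}
If $(A,b,c)$ is a Gaussian perturbation of variance $\sigma^{2}$ of arbitrary
data, then $\prob{\kappa<\epsilon}\leq 4m\epsilon/\sigma$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kappa} and Theorem~\ref{thm:delta}, both $\kappa$ and $\delta$
are positive with probability~$1$.
Apply Theorem~\ref{thm:renegar} with $\eta=\min(1,\delta)/(2+2F)$.
An infeasible or unbounded program is detected in the first phase.
For any other program, all but the first $O(\sqrt{m}\log(2mC/\eta))$ iterates
have gap less than $\delta$, and so the next attempt to terminate succeeds.
The attempts add $O((mn+n^{3})/\sqrt{n})=O(m^{5/2})$ operations per iteration.
As $C\leq F/\kappa$, in every case
\[
 T\leq O(m^{3})\left(\log(2m)+\log(1+F)
   +\log^{+}\frac{1}{\kappa}+\log^{+}\frac{1}{\delta}\right).
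\]
We have $\expec{F}\leq 1+\sigma\sqrt{mn+m+n}\leq 1+2m$, and so
$\expec{\log(1+F)}\leq\log(4m)$ by concavity.
Lemma~\ref{lem:kappa} and~\eqref{eqn:log} give
$\expec{\log^{+}(1/\kappa)}\leq 1+\log(4m/\sigma)$.
Theorem~\ref{thm:delta}(b) bounds the expectation of the last term.
\end{proof}

\section{Geometric Analysis of Rounding}\label{sec:geometric}

\begin{proof}[Proof of Lemma~\ref{lem:round} (Rounding without ambiguity)]
We may assume that the program is feasible and bounded.
Both feasible regions lie in orthants, so there are optimal vertices $x^{*}$ and
$y^{*}$.
Put $z^{*}=z(y^{*})$ and $N=\{k : z^{*}_{k}>\epsilon\}$.

Let $x$ be feasible with gap at most $\epsilon^{2}$.
By~\eqref{eqn:gap} and strong duality, $s(x)^{T}z^{*}\leq\epsilon^{2}$.
Hence
\begin{equation}\label{eqn:separate}
 s_{k}(x)<\epsilon\ \text{ for $k\in N$,}
 \qquad\text{and}\qquad
 s_{k}(x)>\epsilon\ \text{ for $k\notin N$.}
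\end{equation}
The first inequality holds because $s_{k}(x)z^{*}_{k}\leq\epsilon^{2}$, and the
second because $k$ is not ambiguous.

It remains to check that the program is nondegenerate with this set $N$.
The vector $z^{*}$ is positive on $N$, the vector $s(x^{*})$ is positive off $N$
by~\eqref{eqn:separate}, and $s(x^{*})^{T}z^{*}=0$.
So $s(x^{*})$ vanishes exactly on $N$, and $z^{*}$ exactly off $N$.
A primal vertex has at least $n$ tight constraints and a dual vertex at least
$m$, which forces $|N|=n$.
By complementary slackness, every primal optimum is tight on $N$ and every dual
optimum is tight off $N$, so they equal the vertices $x^{*}$ and $y^{*}$.
Now~\eqref{eqn:separate} gives $\delta\geq\epsilon^{2}$.
\end{proof}

\section{Bounds on Ambiguity and $\kappa$}\label{sec:probabilistic}

Each of the two remaining proofs finds a direction in which the bad set is thin,
and then applies the following tool.

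\begin{lemma}[Thin sets are unlikely]\label{lem:line}
Let $S\subseteq\R^{d}$ be measurable, let $v\neq 0$ and $\ell\geq 0$, and suppose
that $t\leq\ell$ whenever $p$ and $p+tv$ both lie in $S$.
Then a Gaussian perturbation of variance $\sigma^{2}$ of any point lies in $S$
with probability at most $\ell\norm{v}/(\sqrt{2\pi}\,\sigma)$.
\end{lemma}

\begin{proof}
Condition on the component orthogonal to $v$.
The coordinate along $v/\norm{v}$ is still Gaussian of variance $\sigma^{2}$, so
its density is at most $1/(\sqrt{2\pi}\,\sigma)$.
Membership in $S$ confines this coordinate to an interval of length
$\ell\norm{v}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ambiguous} (Probability of ambiguity)]
Fix $k$, and move $(b,c)$ in the direction
\[
 v=(Pe_{k},\,-De_{k}).
\]
Up to sign, one block of $v$ is a coordinate vector and the other is a row or
column of $A$.
Thus $1\leq\norm{v}\leq 1+\norm{A}$.

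Suppose that $k$ is $\epsilon$-ambiguous at $(b,c)$, with witnesses $s$ and $z$,
and also at $(b,c)+tv$, with witnesses $s'$ and $z'$, where $t>\epsilon$.
Then $s'-s-te_{k}\in\ker P$ and $z'-z+te_{k}\in\ker D$.
By~\eqref{eqn:orth} these two vectors are orthogonal, which is to say
\[
 (t+s_{k}-s'_{k})(t+z'_{k}-z_{k})
 =\sum_{l\neq k}(s'_{l}-s_{l})(z'_{l}-z_{l}).
\]
All four witnesses are non-negative.
So each factor on the left is at least $t-\epsilon$, and the right side is at
most $s^{T}z+(s')^{T}z'\leq 2\epsilon^{2}$.
Therefore $t\leq(1+\sqrt{2})\epsilon<\sqrt{2\pi}\,\epsilon$.
Lemma~\ref{lem:line} with $\ell=\sqrt{2\pi}\,\epsilon$ finishes the proof.
\end{proof}

Theorem~\ref{thm:delta} is now proved.
The last argument is needed only for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:kappa} (Probability of small $\kappa$)]
Regard $M=[A,-b]$ as a matrix game with value
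\[
 \nu(M)=\min_{p}\max_{j}\,(Mp)_{j},
\]
where $p$ ranges over the probability vectors in $\R^{n+1}$.
If $x$ is primal feasible, then rescaling $(x,1)$ shows $\nu(M)\leq 0$.
If $\nu(M)<0$, then by continuity $Mp<0$ for some $p$ with $p_{n+1}>0$, and
$(p_{1},\ldots,p_{n})/p_{n+1}$ is feasible.
So the primal is infeasible when $\nu>0$ and feasible when $\nu<0$.
A change of Frobenius norm $r$ moves each entry of $M$, and hence $\nu(M)$, by
at most $r$.
It follows that $\kappa_{P}\geq|\nu(M)|$.

If $J$ is the all-ones matrix, then $\nu(M+tJ)=\nu(M)+t$.
So Lemma~\ref{lem:line} applies to $\{M : |\nu(M)|<\epsilon\}$ with $v=J$ and
$\ell=2\epsilon$.
As $\fnorm{J}=\sqrt{m(n+1)}\leq 2m$, we get
$\prob{\kappa_{P}<\epsilon}\leq 2m\epsilon/\sigma$.
The same argument with $M=[-A^{T},c]$, for which
$\fnorm{J}=\sqrt{n(m+1)}\leq 2m$, gives the same bound for $\kappa_{D}$.
Adding the two bounds proves the lemma.
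\end{proof}

\section{Connection to the Analysis of Spielman and Teng}\label{sec:connection}

The proof in~\cite{ST} shows that a point with small gap is close to $x^{*}$.
It does so through five parameters.
Four of them, $\alpha_{P}$, $\alpha_{D}$, $\beta_{P}$ and $\beta_{D}$, are the
least positive entries in the blocks of $s(x^{*})$ and $z(y^{*})$.
The fifth, $\gamma$, measures how far the optimal basis matrix is from singular.
They are estimated by conditioning on the optimal basis, changing variables, and
making three separate comparisons of densities.
The resulting bounds involve $\norm{x^{*}}$ and $\norm{y^{*}}$, which must then
be controlled by the condition number and the theorem of~\cite{DST}.

Lemma~\ref{lem:ambiguous} handles the first four parameters together:
Section~\ref{sec:geometric} shows that all of them exceed $\epsilon$ when no
index is $\epsilon$-ambiguous.
The fifth is not needed, because ambiguity is defined for nearly optimal pairs
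as well as optimal ones.
This lets us read off the tight constraints from $x$ without estimating
$x-x^{*}$.
Avoiding $\gamma$ is also what allows $A$ to be fixed.
Indeed, if $m=n=1$ and $A$, $b$ and $c$ are positive, then $\gamma=A$, which no
perturbation of $b$ and $c$ keeps away from zero.

The perturbation of $A$ is used only in Lemma~\ref{lem:kappa}.
That lemma relies on the sign constraints $x\geq 0$ and $y\geq 0$ in the programs
of~\cite{ST}, and it does not address the other canonical forms treated
in~\cite{DST}.

\end{document}
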